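\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools, fullpage}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[boxruled, longend]{algorithm2e}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\gen}{\langle}{\rangle}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\title{Recognising purely hyperbolic groups of tree automorphisms by cutting and pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

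\begin{document}

\begin{abstract}
  Markowitz proved that a finite set of automorphisms of a simplicial tree can be
  transformed algorithmically into either a free basis of a purely hyperbolic group or a
  generating set with a non-trivial elliptic member. We give a short, self-contained proof.
  It keeps track of one finite subtree that touches its translates by the generators, and
  shrinks this subtree by cutting and pasting until an elliptic generator appears or the
  translates are disjoint. No cancellation conditions, orderings or translation axes are
  needed, and the number of iterations is linear in the number and total displacement of
  the generators. The final subtree also solves the constructive membership problem.
\end{abstract}

\maketitle

\section{Introduction}
A group acting on a tree is often known only through a list of generators, such as matrices
in $\PGL_2(\Q_p)$ acting on the Bruhat--Tits tree. The easiest of these groups to work with
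are the \emph{purely hyperbolic} ones, in which no non-trivial element fixes a vertex or
inverts an edge. This raises two questions about a finitely generated group $G$ of
automorphisms of a tree $T$:
\begin{enumerate}
  \item Can we tell whether $G$ is purely hyperbolic, and produce a free basis when it is?
  \item Can we tell whether a given automorphism of $T$ lies in $G$, and express it in the
  generators when it does? This is the \emph{constructive membership problem}.
\end{enumerate}
Conder \cite{conder-2020, conder} answered the first question for two or three generators
when $T$ is locally finite. Markowitz \cite{markowitz} answered it in general, and answered
the second for purely hyperbolic $G$. The purpose of this paper is to prove these results
more simply.

Section \ref{sec:reduction} contains a proof of the main theorem of \cite{markowitz}, to
which we add a bound on the number of iterations. The tree need not be locally finite, and
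inversions are allowed.
\begin{theoremx}\label{thm:main}
  Let $X$ be a finite set of automorphisms of a simplicial tree $T$, let $G = \gen{X}$, and
  let $v$ be a vertex. Algorithm \ref{alg:reduce} carries $X$ by Nielsen transformations to
  a generating set $X'$ of $G$ with one of the following properties, and reports which:
  \begin{enumerate}
    \item $X'$ contains a non-trivial elliptic element.
    \item $X'$ is a free basis of $G$, and $G$ is purely hyperbolic.
  \end{enumerate}
  It performs at most $\abs{X} + \sum_{x \in X} d(v, xv)$ iterations.
\end{theoremx}
The idea is to maintain a finite subtree $D$ within distance $1$ of $xD$ for every generator
$x$. If $x$ carries one vertex of $D$ to another, then we cut $D$ between the two vertices
and use $x$ to paste the pieces together along them. The result has fewer vertices. Once $D$
and its translates by the generators and their inverses are pairwise disjoint, the half-trees
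containing these translates are ping-pong sets.

On a locally finite tree, this gives:
\begin{theoremx}\label{thm:discrete}
  If $T$ is locally finite, then it is decidable whether a finite subset of $\Aut(T)$
  generates a discrete free group.
\end{theoremx}
In Section \ref{sec:membership} we observe that the complement of the ping-pong sets is a
fundamental domain, and deduce the remaining theorem from the introduction of
\cite{markowitz}:
\begin{theoremx}\label{thm:membership}
  Suppose a finite set $X \subseteq \Aut(T)$ generates a purely hyperbolic group $G$. Given
  $g \in \Aut(T)$, one can determine whether $g \in G$ and, when it is, compute a word in
  $X$ representing $g$.
\end{theoremx}
Section \ref{sec:performance} counts the operations used by Algorithm \ref{alg:reduce}.

\subsection{Related work}
The proof in \cite{markowitz} adapts Nielsen's cancellation method, as do the earlier
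non-constructive results of Weidmann \cite{weidmann} and of Kapovich and Weidmann
\cite{kapovich-weidmann}. It bounds the cancellation in products of two and three generators,
and extends these bounds to all reduced words. Since a Nielsen move may leave the displacement
of a generator unchanged, termination rests on a pre-well-ordering built from a lexicographic
order on half-paths. The membership problem then requires a study of translation axes. Our
proof uses none of this. On the other hand, the basis found in \cite{markowitz} is canonical
up to inversion once a base vertex and an ordering are fixed. That is a separate theorem,
which we neither use nor reprove.

The closest relative of our method is Stallings folding \cite{stallings}, in the form
developed for actions on trees in \cite{stallings-trees, bestvina-feighn, dunwoody, kwm}.
Lemma \ref{lem:cut} plays the part of a fold combined with a change of maximal tree. Its
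effect on the generators is a Whitehead move, and the correspondence between folds and such
moves is well known; see \cite[Section 3]{louder}. A proof by folding would introduce a
labelled graph and an equivariant map from its universal cover to $T$, distinguish the types
of fold, and follow a basis of the fundamental group through each of them. What we contribute
is a formulation in which a set of vertices of $T$ replaces all of this data, and the
reduction step is the formula $D' = A \cup x^{-1}B$.

The configuration at which we stop is classical, as is the ping-pong argument that we apply
to it. Compare the free basis read off from a tree of representatives in
\cite[Chapter I.3.3]{serre}, and the Schottky groups of \cite{lubotzky}. For $p$-adic matrix
groups, Morrison and Ren \cite[Algorithm 4.8]{morrison-ren} gave an earlier algorithm that
finds ping-pong generators or shows that the group is not Schottky. Our Algorithm
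\ref{alg:fundamental} is the usual reduction to a fundamental domain, as in
\cite[Section 2]{morrison-ren} and \cite[Section 4]{markowitz}. More recently, Du
\cite[Section 6]{du} has described a discreteness procedure for locally finite trees that
uses Dirichlet domains and allows torsion. No result from these papers is needed below.

\section{Reduction by cutting and pasting}\label{sec:reduction}
We use these conventions throughout:
\begin{itemize}
  \item $T$ is a simplicial tree, $d$ is its path metric, and $[u, w]$ is the path between
  vertices $u$ and $w$. The reverse of a directed edge $e$ is $\overline{e}$.
  \item A \emph{subtree} is a non-empty set of vertices spanning a connected subgraph. Two
  subtrees $A$ and $B$ \emph{touch} if $d(A, B) \leq 1$.
  \item An automorphism is \emph{elliptic} if it fixes a vertex or inverts an edge, and
  \emph{hyperbolic} otherwise. The square of an elliptic automorphism fixes a vertex.
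  \item A generating set is stored as a list $X = (x_1, \dots, x_n)$, in which repetitions
  may occur, and $G = \gen{X}$. The \emph{letters} of $X$ are the $2n$ symbols
  $x_i^{\pm 1}$. They are regarded as distinct even if some of them represent the same
  automorphism. The two letters of one entry are \emph{opposite}.
  \item A \emph{Nielsen transformation} is a sequence of moves, each of which deletes a
  trivial entry, inverts an entry, or multiplies an entry on one side by a letter of another
  entry. These moves preserve $G$.
  \item As in \cite{markowitz}, an algorithm may multiply and invert automorphisms, test
  whether one is trivial, apply one to a vertex, and compute $[u, w]$. In particular, it may
  test vertices for equality and adjacency.
\end{itemize}

\begin{definition}
  A \emph{patch} for $X$ is a finite subtree $D$ that touches $xD$ for every entry $x$ of
  $X$, and hence for every letter $x$. A patch is a \emph{tile} if the $2n+1$ subtrees $D$
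  and $xD$, where $x$ runs over the letters, are pairwise disjoint.
\end{definition}
Since $T$ has no cycles, at most one edge joins two disjoint subtrees. So if $D$ is a patch
and $x$ is a letter with $D \cap xD = \varnothing$, then there is exactly one directed edge
$e_x$ from $D$ to $xD$.
\begin{lemma}\label{lem:edges}
  Let $D$ be a patch that is disjoint from its translate by each letter. For all letters $x$
  and $y$:
  \begin{enumerate}
    \item $x e_{x^{-1}} = \overline{e_x}$.
    \item $e_x = e_y$ if and only if $xD \cap yD \neq \varnothing$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The edge $x e_{x^{-1}}$ runs from $xD$ to $D$, which gives (1). If $e_x = e_y$, then the
  terminal vertex of this edge lies in $xD \cap yD$. Conversely, if $xD$ meets $yD$, then
  $xD \cup yD$ is a subtree disjoint from $D$, so only one edge runs from $D$ to it.
\end{proof}

We first show that a tile certifies conclusion (2) of Theorem \ref{thm:main}. Given a tile
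$D$ and a letter $x$, let $H_x$ be the set of vertices $w$ such that the shortest path from
$D$ to $w$ begins with $e_x$. Equivalently, $H_x$ is the side of $e_x$ containing its terminal
vertex. The edges $e_x$ are distinct by Lemma \ref{lem:edges} (2), so the sets $H_x$ are
pairwise disjoint. Let $\Gamma$ be the set of vertices lying in none of them; it contains $D$.
\begin{lemma}\label{lem:ping-pong}
  Let $D$ be a tile for $X$, and let $w$ be a vertex.
  \begin{enumerate}
    \item For each letter $x$, we have $xw \in H_x$ if and only if $w \notin H_{x^{-1}}$. In
    that case $d(D, xw) > d(D, w)$.
    \item If $w \in \Gamma$ and $g = a_k \dots a_1$ is a non-empty reduced word in the
    letters, then $gw \in H_{a_k}$ and $d(D, gw) \geq k$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By Lemma \ref{lem:edges} (1), $x$ maps the initial side of $e_{x^{-1}}$ onto the terminal
  side of $e_x$. This is the equivalence in (1). If $xw \in H_x$, then the second vertex of
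  the shortest path from $D$ to $xw$ lies in $xD$, so $d(D, xw) > d(xD, xw) = d(D, w)$.

  For (2), apply (1) to $a_1, \dots, a_k$ in turn. This is possible because
  $w \notin H_{a_1^{-1}}$, and because $H_{a_i}$ is disjoint from $H_{a_{i+1}^{-1}}$ when the
  word is reduced.
\end{proof}
\begin{proposition}\label{prop:tile}
  If $X$ has a tile, then $X$ freely generates $G$ and every non-trivial element of $G$ is
  hyperbolic.
\end{proposition}
\begin{proof}
  Let $w$ be a vertex of a tile $D$. By Lemma \ref{lem:ping-pong} (2), every non-empty reduced
  word moves $w$, so $X$ is a free basis. Each non-trivial element of $G$ is conjugate to a
  non-empty cyclically reduced word $g$. The powers of $g$ are reduced, so
  $d(D, g^m w) \geq m$ for all $m \geq 1$. An elliptic automorphism has bounded orbits, so $g$
  and its conjugates are hyperbolic.
\end{proof}

The next lemma is the reduction step.
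\begin{lemma}[Cutting and pasting]\label{lem:cut}
  Let $D$ be a patch for $X$, let $x$ be an entry of $X$, and suppose that $p$ and $xp$ are
  distinct vertices of $D$. Then we can compute a list $X'$, obtained from $X$ by a Nielsen
  transformation, and a patch $D'$ for $X'$ with $\abs{D'} < \abs{D}$.
\end{lemma}
\begin{proof}
  Cutting any edge of $[p, xp]$ divides $D$ into subtrees $A \ni p$ and $B \ni xp$. Put
  \[
    D' = A \cup x^{-1}B,
  \]
  as in Figure \ref{fig:cut}. Both $A$ and $x^{-1}B$ contain $p$, so $D'$ is a subtree and
  $\abs{D'} < \abs{D}$. The cut edge joins $A \subseteq D'$ to $B \subseteq xD'$, so $D'$
  touches $xD'$. We keep the entry $x$.

  Let $y$ be any other entry. Since $D$ touches $yD$ and $D \subseteq D' \cup xD'$, there are
  $a, b \in \{1, x\}$ such that $aD'$ touches $ybD'$. Then $D'$ touches $a^{-1}ybD'$, and we
  replace $y$ by $a^{-1}yb$.
\end{proof}
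\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[line width=1pt, dot/.style={circle, fill, inner sep=1.6pt}]
    \draw[dashed] (1,0) -- (2,0);
    \draw[blue] (0,0) node[dot, label=above:$p$]{} -- (1,0) node[dot]{}
      -- (1,0.8) node[dot, label=right:$A$]{};
    \draw[red] (2,0) node[dot]{} -- (3,0) node[dot, label=above:$xp$]{}
      -- (3,-0.8) node[dot, label=right:$B$]{};
    \draw[->] (4.3,0) -- (5.5,0);
    \begin{scope}[xshift=7.6cm]
      \draw[dashed] (1,0) -- (2,0) node[right]{$xD'$};
      \draw[red] (-1,0) node[dot]{} -- (0,0)
        -- (0,-0.8) node[dot, label=right:$x^{-1}B$]{};
      \draw[blue] (0,0) node[dot, label=above:$p$]{} -- (1,0) node[dot]{}
        -- (1,0.8) node[dot, label=right:$A$]{};
    \end{scope}
  \end{tikzpicture}
  \caption{From $D = A \cup B$ to $D' = A \cup x^{-1}B$; the cut edge is dashed}
  \label{fig:cut}
\end{figure}

Theorem \ref{thm:main} follows from the correctness of Algorithm \ref{alg:reduce}, which we
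now prove together with the bound on its iterations.
\begin{algorithm}[ht]
  \DontPrintSemicolon
  \KwData{A finite list $X$ of automorphisms of $T$, and a vertex $v$}
  \KwOut{$(\texttt{False}, X')$ with a non-trivial elliptic entry in $X'$, or
  $(\texttt{True}, X', D)$ with $D$ a tile for $X'$; in both cases $\gen{X'} = \gen{X}$}
  $X' \gets X$\;
  $D \gets \{v\} \cup \bigcup_{x \in X} [v, xv]$\;
  \While{$D$ is not a tile for $X'$}{
    \If{$D \cap xD = \varnothing$ for every entry $x$ of $X'$}{
      choose distinct letters $y, z$ of $X'$ with $yD \cap zD \neq \varnothing$\;
      \lIf{$y$ and $z$ are opposite}{\Return $(\texttt{False}, X')$}
      replace the entry to which $z$ belongs by $y^{-1}z$\;
    }
    choose an entry $x$ of $X'$ and $p \in D$ with $xp \in D$\;
    \lIf{$x = 1$}{delete this entry}
    \lElseIf{$xp = p$}{\Return $(\texttt{False}, X')$}
    \lElse{update $X'$ and $D$ by Lemma \ref{lem:cut}}
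  }
  \Return $(\texttt{True}, X', D)$\;
  \caption{Find a tile or an elliptic generator}
  \label{alg:reduce}
\end{algorithm}
\begin{proof}[Proof of correctness of Algorithm \ref{alg:reduce}]
  We check that $D$ is always a patch for $X'$, and that $X'$ changes only by Nielsen
  transformations. The initial $D$ is a patch because $xv \in D \cap xD$ for each $x \in X$.

  Consider an iteration, and suppose first that $D$ is disjoint from $xD$ for every entry
  $x$, and hence for every letter $x$. As $D$ is not a tile, the letters $y$ and $z$ exist.
  If they are opposite, then Lemma \ref{lem:edges} gives
  $y e_y = y e_{y^{-1}} = \overline{e_y}$. Their entry then inverts an edge, so the output is
  correct. Otherwise they belong to different entries, and the replacement is a Nielsen
  transformation. Since $D$ meets $y^{-1}zD$, it remains a patch.

  Thus, whenever the choice of $x$ and $p$ is reached, $D$ meets its translate by some entry,
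  and the choice is possible. If $x \neq 1$ and $xp = p$, then $x$ is a non-trivial elliptic
  entry. In the other two cases we delete a trivial entry or apply Lemma \ref{lem:cut}. Each
  of these is a Nielsen transformation, leaves us with a patch, and decreases
  $\abs{X'} + \abs{D}$.

  Initially $\abs{X'} + \abs{D} \leq \abs{X} + 1 + \sum_{x \in X} d(v, xv)$. This quantity is
  at least $2$ at the start of each iteration, since a patch for the empty list is a tile.
  The stated bound follows. If the algorithm returns \texttt{True}, then $D$ is a tile for
  $X'$, and Proposition \ref{prop:tile} gives conclusion (2) of Theorem \ref{thm:main}.
\end{proof}
\begin{remark}
  On a line the procedure resembles Euclid's algorithm. Let $T$ have vertex set $\Z$, let $t$
  be translation by $1$, and take $X = (t^2, t^3)$ and $v = 0$. One possible sequence of pairs
  $X', D$ is
  \[
    (t^2, t^3),\ \{0,1,2,3\} \quad\to\quad (t^2, t),\ \{0,1\}
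    \quad\to\quad (t, t),\ \{0\} \quad\to\quad (t),\ \{0\}.
  \]
  The first two iterations cut and paste with $x = t^2$ and $x = t$ respectively. The third
  replaces an entry by $t^{-1}t$ and deletes it.
\end{remark}

The deduction of Theorem \ref{thm:discrete} is standard; compare
\cite[Proposition 5.1]{conder-2020}. In the usual topology on $\Aut(T)$, a subgroup is
discrete exactly when some finite set of vertices has trivial pointwise stabiliser in it.
\begin{proof}[Proof of Theorem \ref{thm:discrete}]
  By Theorem \ref{thm:main}, it is enough to show that the discrete free groups $G = \gen{X}$
  are precisely the purely hyperbolic ones. If $G$ is purely hyperbolic, then it is free by
  Theorem \ref{thm:main}, and discrete because its vertex stabilisers are trivial.

  Conversely, let $G$ be discrete and free, and let $g \in G$ be elliptic. Then $g^2$ fixes a
  vertex $w$. A sufficiently large ball about $w$ has trivial pointwise stabiliser in $G$.
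  This ball is finite and is permuted by $g^2$, so $g$ has finite order. As $G$ is free,
  $g = 1$.
\end{proof}

\section{The constructive membership problem}\label{sec:membership}
Suppose that $D$ is a tile for $X$, and define $H_x$ and $\Gamma$ as in Section
\ref{sec:reduction}. Fix $u \in D$. A vertex $w$ lies in $H_x$ exactly when $[u, w]$ passes
through $e_x$, which we can test. The set $\Gamma$ is a subtree, because it contains $D$ and
the shortest path from $D$ to each of its vertices. Algorithm \ref{alg:fundamental} shows that
$\Gamma$ meets each $G$-orbit of vertices exactly once, so it is a fundamental domain.
\begin{algorithm}[ht]
  \DontPrintSemicolon
  \KwData{A list $X$, a tile $D$ for $X$, and a vertex $w$}
  \KwOut{A word in $X$ for the only $h \in G$ with $hw \in \Gamma$}
  $h \gets 1$\;
  \While{$hw \in H_x$ for some letter $x$}{
    $h \gets x^{-1}h$\;
  }
  \Return $h$\;
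  \caption{Move a vertex into $\Gamma$}
  \label{alg:fundamental}
\end{algorithm}
\begin{proof}[Proof of correctness of Algorithm \ref{alg:fundamental}]
  If $hw \in H_x$, then Lemma \ref{lem:ping-pong} (1), applied to $x^{-1}hw$, gives
  $d(D, x^{-1}hw) < d(D, hw)$. So the loop ends after at most $d(D, w)$ iterations, and then
  $hw \in \Gamma$. By Lemma \ref{lem:ping-pong} (2), each non-trivial element of $G$ moves
  $\Gamma$ off itself, so $h$ is unique.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:membership}]
  Since $G$ is purely hyperbolic, Algorithm \ref{alg:reduce} returns a basis $X'$ and a tile
  $D$ for $X'$. Recording its moves expresses each entry of $X'$ as a word in $X$. Choose
  $u \in D$, and use Algorithm \ref{alg:fundamental} to find a word in $X'$ for the element
  $h \in G$ with $hgu \in \Gamma$. If $g \in G$, then $g^{-1}$ also carries $gu$ into $\Gamma$,
  so $h = g^{-1}$. Hence $g \in G$ exactly when $hg = 1$. In that case we invert the word for
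  $h$ and rewrite it in $X$.
\end{proof}
\begin{remark}
  As noted in \cite{markowitz}, we can now decide whether two finitely generated purely
  hyperbolic subgroups of $\Aut(T)$ coincide, by testing the generators of each for membership
  in the other.
\end{remark}

\section{Performance}\label{sec:performance}
The well-ordering argument in \cite{markowitz} is not accompanied by a bound on the running
time. For Algorithm \ref{alg:reduce}, a polynomial bound follows from Theorem \ref{thm:main}.
\begin{proposition}
  Let $n = \abs{X} \geq 1$ and $N = n + \sum_{x \in X} d(v, xv)$. After computing the paths
  $[v, xv]$, Algorithm \ref{alg:reduce} can be carried out with $O(nN)$ group operations and
  triviality tests, $O(nN^2)$ evaluations of an automorphism at a vertex, and $O(n^2N^3)$
  tests of vertices for equality or adjacency.
\end{proposition}
\begin{proof}
  There are at most $N$ iterations, and $\abs{D} \leq N$ throughout. An iteration computes
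  $O(n)$ automorphisms and $O(n)$ translates of a patch, including the four candidates
  $a^{-1}ybD'$ for each $y$ in Lemma \ref{lem:cut}. It tests at most one automorphism for
  triviality. Its other decisions depend only on equality and adjacency among the $O(nN)$
  vertices of these patches and translates.
\end{proof}
These estimates count operations only. They do not account for the cost or precision of
arithmetic in a particular group such as $\PGL_2(\Q_p)$. We have not implemented the
algorithms, and make no comparison with the timings reported in \cite{markowitz}.

\begin{thebibliography}{99}

\bibitem{bestvina-feighn}
M.~Bestvina and M.~Feighn.
Bounding the complexity of simplicial group actions on trees.
\emph{Invent. Math.}, 103:449--469, 1991.

\bibitem{conder-2020}
M.~J. Conder.
Discrete and free two-generated subgroups of $\mathrm{SL}_2$ over non-archimedean local fields.
\emph{J. Algebra}, 553:248--267, 2020.

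\bibitem{conder}
M.~J. Conder.
Discrete and free groups acting on locally finite trees.
arXiv:2110.10904, 2021.

\bibitem{du}
Y.~Du.
Two-generator discrete and faithful subgroups of tree automorphisms.
arXiv:2606.06824, 2026.

\bibitem{dunwoody}
M.~J. Dunwoody.
Folding sequences.
\emph{Geom. Topol. Monogr.}, 1:139--158, 1998.

\bibitem{kapovich-weidmann}
I.~Kapovich and R.~Weidmann.
Nielsen methods and groups acting on hyperbolic spaces.
\emph{Geom. Dedicata}, 98:95--121, 2003.

\bibitem{kwm}
I.~Kapovich, R.~Weidmann, and A.~Myasnikov.
Foldings, graphs of groups and the membership problem.
\emph{Internat. J. Algebra Comput.}, 15:95--128, 2005.

\bibitem{louder}
L.~Louder.
Nielsen equivalence in closed surface groups.
arXiv:1009.0454, 2010.

\bibitem{lubotzky}
A.~Lubotzky.
Lattices in rank one Lie groups over local fields.
\emph{Geom. Funct. Anal.}, 1(4), 1991.

\bibitem{markowitz}
A.~Markowitz.
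Recognition and constructive membership for purely hyperbolic groups acting on trees.
arXiv:2308.16359, 2023.

\bibitem{morrison-ren}
R.~Morrison and Q.~Ren.
Algorithms for Mumford curves.
\emph{J. Symbolic Comput.}, 68:259--284, 2015. arXiv:1309.5243.

\bibitem{serre}
J.-P. Serre.
\emph{Trees}.
Springer, 1980.

\bibitem{stallings}
J.~R. Stallings.
Topology of finite graphs.
\emph{Invent. Math.}, 71:551--565, 1983.

\bibitem{stallings-trees}
J.~R. Stallings.
Foldings of $G$-trees.
In \emph{Arboreal Group Theory}, Math. Sci. Res. Inst. Publ. 19, pages 355--368.
Springer, 1991.

\bibitem{weidmann}
R.~Weidmann.
The Nielsen method for groups acting on trees.
\emph{Proc. London Math. Soc. (3)}, 85:93--118, 2002.

\end{thebibliography}

\end{document}
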